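# MINIMAL REDUCTION TYPE AND THE AFFINE STEINBERG VARIETY

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We give a short proof, uniform in the type of the group, of Chua's uniqueness theorem for the Weyl group representation attached to parahoric minimal reduction types. The components of the affine Steinberg variety act on polynomials through the group algebra of the finite Weyl group, and the relevant components act with rank one. Lusztig's conjecture on strata and the injectivity of the Kazhdan-Lusztig map follow without case analysis.

## 1. Introduction

1.1. **Preliminary notation.** Throughout, $G$ is a complex connected reductive group, with maximal torus and Borel subgroup $T\subset B$, Lie algebras $\mathfrak t\subset\mathfrak g$, and Weyl group $W$. Put $F=\mathbb C((t))$ and $\mathcal O=\mathbb C[[t]]$. Let $I$ be the Iwahori subgroup determined by $B$, and let $\mathfrak i\supset\mathfrak n$ be the Lie algebras of $I$ and of its pro-unipotent radical.

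Parahoric subgroups are assumed to contain $I$. For such a subgroup $P$, the symbols $\mathfrak p\supset\mathfrak p^+$ have the analogous meaning. The Levi quotient $G_P$ has Weyl group $W_P\subset W$, and $\mathfrak n_P=\mathfrak n/\mathfrak p^+$ is the nilradical of a Borel subalgebra of $\operatorname{Lie}G_P$.

A *pair* $(P,O)$ consists of a parahoric subgroup and a nilpotent orbit of $G_P$. Let $d_O$ be the dimension of the Springer fibers over $O$, and let $E_O$ be the Springer representation of $W_P$. We abbreviate
$$j(P,O)=j_{W_P}^W E_O .$$

Let $\gamma\in\mathfrak g(F)$ be regular semisimple and topologically nilpotent. Its affine Springer fiber in $\mathrm{Fl}=G(F)/I$ is
$$\mathrm{Fl}_\gamma=\{gI\mid\gamma\in\mathrm{Ad}(g)\mathfrak i\}=\{gI\mid\gamma\in\mathrm{Ad}(g)\mathfrak n\}.$$
The set $\mathrm{RT}(\gamma)$ of *reduction types* consists of the pairs $(P,O)$ such that $\gamma$ is $G(F)$-conjugate into $O+\mathfrak p^+$. Following [Ch], put
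$$b^*(\gamma)=\max_{(P,O)\in \mathrm{RT}(\gamma)}d_O,\qquad R(\gamma)=\{j(P,O)\mid (P,O)\in\mathrm{RT}(\gamma),\ d_O=b^*(\gamma)\}.$$

The centralizer of $\gamma$ has a *type* $[w]$, which is a conjugacy class in $W$. Let $\chi\colon\mathfrak g\to\mathfrak c=\mathfrak t/W$ be the Chevalley map, and let $\mathfrak c^\heartsuit_{[w]}\subset\mathfrak c(\mathcal O)$ be the set of all $\chi(\gamma)$ with $\gamma$ of type $[w]$. The Kazhdan-Lusztig map sends $(P,O)$ to the type $\mathrm{KL}^P_G(O)$ of a general element of $O+\mathfrak p^+$.

1.2. **Motivation.** Kazhdan and Lusztig [KL88] conjectured that their map is injective for $P=G(\mathcal O)$. Yun [Yu21] proved this by studying minimal reduction types, and Chua [Ch] proved the parahoric statement conjectured by Yun.

Both proofs treat the simple types separately. Chua's builds on Yun's theorem, on affine Springer representations and on Langlands duality. It then uses lattice computations in the classical types and tables in the exceptional types, with four further cases in $E_8$. Our aim is to replace all of this by a single argument.

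1.3. **Main results.** The main theorem of [Ch], Theorem 4 there, is the following. We include the value of $R(\gamma)$ in the statement.

**Theorem 1.** *Let $[w]=\mathrm{KL}_G^P(O)$. There is a dense open subset $U\subset\mathfrak c^\heartsuit_{[w]}$ such that $b^*(\gamma)=d_O$ and $R(\gamma)=\{j(P,O)\}$ whenever $\chi(\gamma)\in U$.*

1.3.1. *Top-dimensional cycles.* Let $S=\bigoplus_d S^d$ be the symmetric algebra of $\mathfrak t^*$. A character $\lambda$ of $T$ defines a line bundle $L_\lambda=G(F)\times^I\mathbb C_\lambda$ on $\mathrm{Fl}$. Extend $\lambda\mapsto c_1(L_\lambda)$ to a ring homomorphism $f\mapsto c(f)$ on $S$. An irreducible projective subvariety $C\subset\mathrm{Fl}$ of dimension $d$ then gives a functional
$$\deg_C\in (S^d)^*,\qquad \deg_C(f)=\int_C c(f).$$
The reason behind Theorem 1 is the following irreducibility statement. Generic lifts are defined in Section 2.4.

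**Theorem 2.** *Let $\gamma$ be a generic lift of $(P,O)$, and let $d=d_O$. Then $\dim\mathrm{Fl}_\gamma=d$. The functionals $\deg_C$, for $C\subset\mathrm{Fl}_\gamma$ of dimension $d$, span a $W$-submodule of $(S^d)^*$ isomorphic to $j(P,O)$.*

1.3.2. *Application to strata.* We also recover [Ch, Theorem 7].

**Theorem 3.** *For any two pairs, $\mathrm{KL}_G^P(O)=\mathrm{KL}_G^Q(O')$ if and only if $j(P,O)\cong j(Q,O')$.*

An element $su\in G$, written in Jordan form, determines a pair $(P,O)$ up to choices: $G_P$ has the root system of $Z_G(s)^\circ$, and $O$ corresponds to $u$. Lusztig's strata [Lu] are the fibers of $su\mapsto j(P,O)$. Theorem 3 therefore gives the first assertion below. The second is the case $P=Q=G(\mathcal O)$.

**Corollary 4.** *The map $su\mapsto\mathrm{KL}^P_G(O)$ is well defined and its fibers are the strata, as conjectured in [Lu, 6.4]. The Kazhdan-Lusztig map for $G(\mathcal O)$ is injective.*

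The cohomological reformulation [Ch, Theorem 6] is deduced from Theorem 1 in [Ch, §3.3], and we do not repeat that deduction.

1.4. **Paper overview.** Section 2 lists the classical facts that we use. Section 3 shows that the components of the affine Steinberg variety act on $S$ through $\mathbb C[W]$. Section 4 reduces Theorem 1 to a single generic lift.

In Section 5 we find that each top-dimensional $C\subset\mathrm{Fl}_\gamma$ yields an element of $\mathbb C[W]$ acting on $S^d$ by $f\mapsto\deg_C(f)J$. Here $J\neq0$ does not depend on $C$. An element of rank one singles out one irreducible representation, and the theorems follow. No result of [Ch] or [Yu21] is used.

1.5. **Attributions.** The polynomials $J$ are due to Joseph [Jo]. For finite flag varieties, their relation to Springer representations and to the Steinberg variety was developed by Joseph, Hotta [Ho] and Rossmann [Ro]. Proposition 6 adapts the simple reflection calculus of [KL80] and [Ho] to the affine flag variety.

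The equality $\dim\mathrm{Fl}_\gamma=d_O$ goes back to [KL88], and dimension counts on the affine Steinberg variety are the method of [FKV]. Lemma 7 is a form of [Yu21, Lemma 5.2]. The density expressed by Proposition 8 is known from [Yu21, Theorem 6.1] and [Ch, Proposition 18]. Those proofs rest on a flatness theorem from [BKV], which we avoid.

Yun [Yu26] recently studied the top cohomology classes on $\mathrm{Fl}_\gamma$ generated by line bundles, and bounded them from below using the Hitchin fibration. For generic lifts, Theorem 2 identifies the last step of his filtration $Q^\bullet$.

## 2. Background

Chow groups have complex coefficients. On varieties with a $T$-action we use equivariant Chow groups [EG], and $c(f)$ then denotes the equivariant class. Recall that $A_T^*(V)=S$ for every finite-dimensional representation $V$ of $T$.

2.1. **Representations of $W$.** Let $(P,O)$ be a pair and put $d=d_O$. For $e\in O$, let $\mathcal B_e\subset P/I$ be the Springer fiber for $G_P$. We use three classical facts.

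**(S1)** The variety $\mathcal B_e$ has pure dimension $d$, and $O\cap\mathfrak n_P$ has pure codimension $d$ in $\mathfrak n_P$. The number $d_O$ increases strictly on passing to an orbit in the boundary of $O$. See [CG, §3.3].

**(S2)** The functionals $\deg_C$, for $C$ a component of $\mathcal B_e$, span a $W_P$-submodule of $(S^d)^*$ isomorphic to $E_O$. This representation occurs once in $S^d$ and in no lower degree. See [BM] and [CG, §6.5].

**(S3)** Exactly one irreducible constituent of $\mathrm{Ind}_{W_P}^WE_O$ occurs in $S^d$, and none occurs in lower degree. This constituent is $j(P,O)$. See [GP, Theorem 5.2.6].

Representations of Weyl groups are self-dual, so duals do not affect these isomorphism classes.

Let $X$ be the closure of a component of $O\cap\mathfrak n_P$. Its class $J_X\in A^d_T(\mathfrak n_P)=S^d$ is its *Joseph polynomial*. A Gröbner degeneration to coordinate subspaces writes $J_X$ as a nonempty sum of products of positive roots of $G_P$. Hence $J_X\ne0$.

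2.2. **Simple reflections.** Let $s$ be a simple affine reflection, let $P_s$ be its minimal parahoric, and let $\alpha$ be the gradient of its affine root. The element $s$ acts on $S$ through $W$.

The $\mathbb P^1$-bundle $\pi\colon\mathrm{Fl}\to G(F)/P_s$ has relative tangent bundle $L_{-\alpha}=G(F)\times^I(\mathfrak p_s/\mathfrak i)$. The usual divided difference formula is $\pi^*\pi_*c(f)=c\big((sf-f)/\alpha\big)$. It gives
$$\pi^*\pi_*\,c(-\alpha f)=c(f+sf).\tag{1}$$

Suppose that $\xi\in\mathrm{Ad}(g)\mathfrak n$. For $g'I$ on the line $\pi^{-1}\pi(gI)$ we have $\mathrm{Ad}(g')^{-1}\xi\in\mathfrak p_s$. Thus
$$\sigma(\xi,g'I)=\mathrm{Ad}(g')^{-1}\xi\bmod\mathfrak i\tag{2}$$
defines a section of $L_{-\alpha}$ on this line. Since $\xi$ is topologically nilpotent, $\sigma$ vanishes exactly where $\xi\in\mathrm{Ad}(g')\mathfrak n$.

2.3. **Arc spaces.** Put $m=|W|$, $\tau=t^{1/m}$ and $\zeta=e^{2\pi i/m}$. For $w\in W$ define
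$$\mathfrak t_w=\{y\in\mathfrak t((\tau))\mid y(\zeta\tau)=w\,y(\tau)\},\qquad \mathfrak t_w^+=\mathfrak t_w\cap\tau\mathfrak t[[\tau]].$$
An element $\gamma$ has type $[w]$ when its centralizer in $\mathfrak g(F)$ is $\mathrm{Ad}(g)\mathfrak t_w$ for some $g\in G(\mathbb C((\tau)))$; see [KL88, §1].

Tori over $F$ have trivial $H^1$. So the conjugacy class of $\gamma$, and hence $\mathrm{RT}(\gamma)$, depends only on $a=\chi(\gamma)$. We also write $\mathrm{RT}(a)$.

A *polynomial* on $\mathfrak c(\mathcal O)$, $\mathfrak p^+$ or $\mathfrak t_w^+$ is a polynomial in finitely many Taylor coefficients. These define the Zariski topology. Let $\Delta$ be the discriminant. The set $\mathfrak c^\heartsuit_{[w]}$ is the image of the open subset $\{\Delta\neq0\}$ of the affine space $\mathfrak t_w^+$, so it is irreducible.

Our set $U$ will be defined in $\mathfrak c^\heartsuit_{[w]}$ by the nonvanishing of one polynomial, so it is also open in the finitely presented sense of [Ch]. Its preimage under $\chi$ is open in the set of elements of type $[w]$. This preimage is dense, since it is dense in the topologically nilpotent part of each Cartan subalgebra of that type.

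2.4. **The Kazhdan-Lusztig map.** By [KL88, §9], for each $e\in O$ a dense open subset of $e+\mathfrak p^+$ consists of regular semisimple elements of type $\mathrm{KL}^P_G(O)$.

It is convenient to use generic points in the sense of Weil. Let $k=\overline{\mathbb Q}$, and fix a $k$-form of $(G,B,T)$. Nilpotent orbits, the varieties $X$, Schubert varieties, the bundles $L_\lambda$ and the spaces $\mathfrak t_w^+$ are all defined over $k$. A complex point of an irreducible $k$-variety is *generic* if it lies in no proper closed $k$-subvariety.

An isomorphism between countable subfields of $\mathbb C$ extends to an automorphism of $\mathbb C$. Automorphisms of $\mathbb C$ over $k$ preserve each $\mathfrak t_w^+$, and therefore preserve types.

Use the affine root spaces to write $\mathfrak n=\mathfrak n_P\oplus\mathfrak p^+$, and choose $X$ as in Section 2.1.

**Definition 5.** *A generic lift of $(P,O)$ is a generic point $\gamma=e+x$ of $X+\mathfrak p^+$. That is, $e$ is generic in $X$, and the coordinates of $x\in\mathfrak p^+$ are algebraically independent over $k(e)$.*

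Fix $e$. Since $\mathbb C$ is uncountable, every nonempty open subset of $e+\mathfrak p^+$ contains a generic lift. Any two such lifts differ by an automorphism of $\mathbb C$ over $k(e)$. Hence every generic lift is regular semisimple of type $\mathrm{KL}_G^P(O)$.

## 3. The affine Steinberg variety

3.1. **Components.** Fix a finite union $\mathcal F\subset\mathrm{Fl}$ of Schubert varieties. Choose $N\geq1$ such that $t^N\mathfrak n\subset\mathrm{Ad}(g)\mathfrak n$ for all $gI\in\mathcal F$. Put $\bar{\mathfrak n}=\mathfrak n/t^N\mathfrak n$ and $D=\dim\bar{\mathfrak n}$. Consider the closed $T$-stable subvariety
$$Z=\{(\xi,gI)\in\bar{\mathfrak n}\times\mathcal F\mid \xi\in\mathrm{Ad}(g)\mathfrak n\}.$$

Let $IvI/I\subset \mathcal F$ be a Schubert cell, with $v$ in the extended affine Weyl group. The cell has dimension $\ell(v)$, and $\mathfrak n\cap\mathrm{Ad}(v)\mathfrak n$ has codimension $\ell(v)$ in $\mathfrak n$. So the part of $Z$ over this cell is a vector bundle of total dimension $D$. Let $Z_v$ be its closure. The $Z_v$ are the irreducible components of $Z$.

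3.2. **The action on polynomials.** The projection $p\colon\bar{\mathfrak n}\times\mathcal F\to\bar{\mathfrak n}$ is proper. Define a degree-preserving operator
$$A_v\colon S\to A_T^*(\bar{\mathfrak n})=S,\qquad A_vf=p_*\big(c(f)\cap[Z_v]\big).$$

**Proposition 6.** *Each $A_v$ is the action of an element of $\mathbb C[W]$.*

*Proof.* We use induction on $\ell(v)$. If $\ell(v)=0$, then $Z_v=\bar{\mathfrak n}\times\{vI\}$. In this case $A_v$ is the action of the image of $v$ in $W$.

Otherwise write $v=us$ with $u<v$ and $s$ a simple affine reflection. Let $\pi$ and $\alpha$ be as in Section 2.2, and write $\pi$ also for $\mathrm{id}\times\pi$. The map $\pi$ is injective on $IuI/I$. Hence $M=\pi^{-1}\pi(Z_u)$ is irreducible of dimension $D+1$, and $[M]=\pi^*\pi_*[Z_u]$.

The variety $M$ lies over the Schubert variety of $v$. It contains $Z_v$, because it is closed and $I$-stable and $\mathfrak n\cap\mathrm{Ad}(v)\mathfrak n\subset\mathfrak n\cap\mathrm{Ad}(u)\mathfrak n$.

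Formula (2) defines a $T$-invariant section of $L_{-\alpha}$ on $M$, with zero set $M\cap Z$. This section is nonzero, since $\dim M>\dim Z$. Its divisor has pure dimension $D$ and lies in $Z$. Therefore
$$c(-\alpha)\cap[M]=\sum_{v'\le v}m_{v'}[Z_{v'}],\qquad m_v>0 .$$
Cap with $c(f)$ and push forward. The projection formula and (1) give
$$\sum_{v'\leq v}m_{v'}A_{v'}f=p_*\big(c(-\alpha f)\cap\pi^*\pi_*[Z_u]\big)=A_u(f+sf).$$
By induction, $A_u$ and all $A_{v'}$ with $v'<v$ come from $\mathbb C[W]$. Hence so does $A_v$. $\square$

## 4. Reduction to a generic lift

In this section we show that a generic lift has the same reduction types as a general element of its type. Call a subset of $\mathfrak c(\mathcal O)$ *$k$-constructible* if it is a finite Boolean combination of zero sets of polynomials over $k$.

**Lemma 7.** *Fix a pair $(Q,O')$ and an integer $n\geq 0$. The set of topologically nilpotent $a\in\mathfrak c(\mathcal O)$ with $\operatorname{val}\Delta(a)\le n$ and $(Q,O')\in\mathrm{RT}(a)$ is $k$-constructible.*

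*Proof.* The set in question is $\chi(\Gamma)$, where
$$\Gamma=\{\xi\in(O'\cap\mathfrak n_Q)+\mathfrak q^+\mid\operatorname{val}\Delta(\xi)\le n\}\subset\mathfrak g(\mathcal O).$$
The map $\chi\colon\mathfrak g\to\mathfrak c$ is smooth where $\Delta\ne0$. So some power $\Delta^r$, with $r\geq1$, lies in the ideal generated by the maximal minors of its Jacobian. At each $\xi\in\Gamma$, one of these minors therefore has valuation at most $rn$.

Put $n'=2rn+2$. By Hensel's lemma, every $a\equiv\chi(\xi)\pmod{t^{n'}}$ equals $\chi(\xi')$ for some $\xi'\in\xi+t^2\mathfrak g(\mathcal O)$. Since $t^2\mathfrak g(\mathcal O)\subset\mathfrak q^+$ and $n'>n$, we have $\xi'\in\Gamma$. Thus $\chi(\Gamma)$ is the full preimage of its reduction modulo $t^{n'}$. That reduction is $k$-constructible by Chevalley's theorem. $\square$

**Proposition 8.** *Let $\gamma$ be a generic lift of $(P,O)$, of type $[w]$. A polynomial over $k$ that vanishes at $\chi(\gamma)$ vanishes on all of $\mathfrak c^\heartsuit_{[w]}$.*

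*Proof.* Write $\gamma=e+x=\mathrm{Ad}(g)y$, with $g$ as in Section 2.3 and $y\in\mathfrak t_w^+$. It suffices to show that the coordinates of $y$ are algebraically independent over $k$.

For $z\in\mathfrak g((\tau))$, let $\rho(z)$ be the $\mathfrak t$-component of $\mathrm{Ad}(g)^{-1}z$ in the root space decomposition. Then $\rho$ maps $\mathfrak g(F)$ onto $\mathfrak t_w$, and it kills every bracket $[z,\gamma]$. We claim that
$$\rho(\mathfrak p^+)\supset\mathfrak t_w^+.\tag{3}$$

Fix a nondegenerate invariant symmetric form on $\mathfrak g$. For an $\mathcal O$-lattice $\Lambda$ in $\mathfrak g(F)$ or $\mathfrak t_w$, put $\Lambda^\vee=\{z\mid (z,\Lambda)\subset t\mathcal O\}$, taken in the same space. Since $(\mathfrak p^+)^\vee=\mathfrak p$, we have
$$\rho(\mathfrak p^+)^\vee=\{z\in\mathfrak t_w\mid\mathrm{Ad}(g)z\in\mathfrak p\}.$$
Any such $z$ has $\chi(z)\in\mathfrak c(\mathcal O)$. It therefore lies in $\mathfrak t[[\tau]]$, because $\mathfrak t\to\mathfrak c$ is finite. So it pairs with $\mathfrak t_w^+$ into $F\cap\tau\mathbb C[[\tau]]=t\mathcal O$. Taking duals again proves (3).

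Let $z\in\mathfrak t_w^+$, and choose $x'\in\mathfrak p^+$ with $\rho(x')=z$. The coordinates of $x$ are algebraically independent over $k(e)$, so there is a derivation $\delta$ of $\mathbb C$ over $k(e)$ with $\delta x=x'$. Let $\delta$ act on Laurent series coefficientwise. Then
$$x'=\delta\gamma=\mathrm{Ad}(g)\,\delta y+[(\delta g)g^{-1},\gamma].$$
Applying $\rho$ gives $\delta y=z$.

Now suppose that a nonzero polynomial $f$ over $k$ vanishes at $y$, and take $f$ of least degree. Then $df_y(z)=\delta(f(y))=0$ for every $z\in\mathfrak t_w^+$. So all partial derivatives of $f$ vanish at $y$, contradicting minimality. $\square$

**Corollary 9.** *Let $\gamma$ be a generic lift of $(P,O)$, of type $[w]$. Then $\mathrm{RT}(a)=\mathrm{RT}(\gamma)$ for all $a$ in a dense open subset $U\subset\mathfrak c^\heartsuit_{[w]}$.*

*Proof.* Let $n=\operatorname{val}\Delta(\gamma)$. There are finitely many pairs. By Lemma 7, the topologically nilpotent $a$ with $\operatorname{val}\Delta(a)\le n$ and $\mathrm{RT}(a)=\mathrm{RT}(\gamma)$ form a $k$-constructible set. It has a subset of the form $\{f_1=\dots=f_r=0,\ h\ne0\}$ containing $\chi(\gamma)$, where the $f_i$ and $h$ are polynomials over $k$.

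By Proposition 8, the $f_i$ vanish on $\mathfrak c^\heartsuit_{[w]}$. Take $U=\mathfrak c^\heartsuit_{[w]}\cap\{h\ne0\}$. This is a nonempty open subset of an irreducible space. $\square$

## 5. Proofs

Fix a pair $(P,O)$ and a generic lift $\gamma=e+x\in X+\mathfrak p^+$. Put $d=d_O$.

5.1. **Operators of rank one.**

**Lemma 10.** *Let $C\subset\mathrm{Fl}_\gamma$ be an irreducible projective subvariety with $\dim C\geq d$. Then $\dim C=d$, and some $A\in\mathbb C[W]$ satisfies*
$$Af=\deg_C(f)\,J_X\qquad\text{for all } f\in S^d.$$

*Proof.* Use the notation of Section 3, with $\mathcal F\supset C$. Let $Y\subset\bar{\mathfrak n}$ be the preimage of $X\subset\mathfrak n_P$. It is irreducible of dimension $D-d$ by (S1), and its equivariant class is $J_X$. The image $\bar\gamma\in\bar{\mathfrak n}$ of $\gamma$ is a generic point of $Y$.

Let $Z'\subset Z$ be the smallest closed $k$-subvariety containing $\{\bar\gamma\}\times C$. It is irreducible, and $p(Z')=Y$. Its fiber over the generic point $\bar\gamma$ contains $C$, so
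$$D\geq\dim Z'\geq\dim Y+\dim C\geq D .$$
Thus $\dim C=d$, and $Z'=Z_v$ for some $v$. Moreover, $C$ is a component of the fiber of $Z_v\to Y$ over $\bar\gamma$.

This fiber is the base change to $\mathbb C$ of an integral variety over $k(\bar\gamma)$. It is therefore reduced, and its components, say $r$ in number, are Galois conjugates of $C$. They all have the same degree functional, because the $L_\lambda$ are defined over $k$.

Let $f\in S^d$. The class $c(f)\cap[Z_v]$ has dimension $D-d=\dim Y$, so its pushforward to $Y$ is a multiple of $[Y]$. The multiple is the degree of $c(f)$ on the generic fiber, namely $r\deg_C(f)$. Hence $A_vf=r\deg_C(f)J_X$. By Proposition 6 we may take $A=A_v/r$. $\square$

**Proposition 11.** (1) *There is a $W$-stable decomposition $S^d=E\oplus E'$, where $E$ is irreducible, contains $J_X$, and does not occur in $E'$. For every irreducible projective $C\subset\mathrm{Fl}_\gamma$ of dimension $d$, the functional $\deg_C$ vanishes on $E'$.*

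(2) *Every $(Q,O')\in\mathrm{RT}(\gamma)$ has $d_{O'}\le d$. If $d_{O'}=d$, then $j(Q,O')\cong E$. In particular $j(P,O)\cong E$.*

*Proof.* (1) We have $\mathcal B_e\subset\mathrm{Fl}_\gamma$. By (S2), some component $C_0$ of $\mathcal B_e$ has $\deg_{C_0}\ne0$. Since $J_X\neq0$, the element $A$ that Lemma 10 attaches to $C_0$ has rank one on $S^d$, with image $\mathbb CJ_X$.

Write $S^d$ as a direct sum of irreducible $W$-modules. The element $A$ preserves each summand, and it has the same rank on isomorphic summands. So it is nonzero on exactly one summand $E$. This summand contains $J_X$ and is isomorphic to no other. Let $E'$ be the sum of the other summands.

For any $C$, the element attached to $C$ by Lemma 10 maps $E'$ into $E'\cap\mathbb CJ_X=0$. Hence $\deg_C(E')=0$.

(2) Choose $g$ with $\mathrm{Ad}(g)^{-1}\gamma\in e'+\mathfrak q^+$ and $e'\in O'$. Then $g\mathcal B_{e'}\subset\mathrm{Fl}_\gamma$, so $d_{O'}\le d$ by Lemma 10.

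Suppose that $d_{O'}=d$. The $L_\lambda$ are $G(F)$-equivariant, so translation by $g$ does not change degree functionals. By (S2), the components of $g\mathcal B_{e'}$ therefore span a copy of $E_{O'}$ in $(S^d)^*$. By (1), this copy lies in $(S^d/E')^*\cong E$.

Frobenius reciprocity now shows that $E$ is a constituent of $\mathrm{Ind}_{W_Q}^WE_{O'}$. It also occurs in $S^d$. So $E\cong j(Q,O')$ by (S3). $\square$

5.2. **Proof of Theorem 1.** Proposition 11(2) gives $b^*(\gamma)=d$ and $R(\gamma)=\{j(P,O)\}$ for the generic lift $\gamma$. Both invariants depend only on the set of reduction types. By Corollary 9, they take the same values on a dense open subset $U\subset\mathfrak c^\heartsuit_{[w]}$. $\square$

5.3. **Proof of Theorem 2.** We have $\dim\mathrm{Fl}_\gamma=d$ by Lemma 10 and the inclusion $\mathcal B_e\subset\mathrm{Fl}_\gamma$. Let $V\subset(S^d)^*$ be the span of the functionals $\deg_C$. By Proposition 11, it is a nonzero subspace of the irreducible module $(S^d/E')^*\cong j(P,O)$. It remains to show that $V$ is $W$-stable.

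Let $s$ be a simple reflection. By (1) and the projection formula,
$$\deg_C(f+sf)=\int c(f)\,c(-\alpha)\cap\pi^*\pi_*[C].$$
The cycle $\pi^*\pi_*[C]$ is either zero or a multiple of $[M]$, where $M=\pi^{-1}\pi(C)$ has dimension $d+1$.

In the second case, the section (2) with $\xi=\gamma$ is nonzero on $M$, since $M\not\subset\mathrm{Fl}_\gamma$. Its divisor is a $d$-cycle in $\mathrm{Fl}_\gamma$ representing $c(-\alpha)\cap[M]$. In both cases $\deg_C\circ(1+s)\in V$. Hence $V=(S^d/E')^*$. $\square$

5.4. **Proof of Theorem 3.** If the two Kazhdan-Lusztig classes agree, the two dense open sets given by Theorem 1 intersect. So $j(P,O)\cong j(Q,O')$.

Conversely, assume that $j(P,O)\cong j(Q,O')$. Then $d_{O'}=d$ by (S3). Let $\gamma'\in X'+\mathfrak q^+$ be a generic lift of $(Q,O')$. We first show that $(Q,O')\in\mathrm{RT}(\gamma)$.

By Proposition 11 applied to $\gamma'$, the nonzero polynomial $J_{X'}$ lies in a copy of $j(Q,O')\cong E$ in $S^d$. There is only one such copy, so $J_{X'}\in E$. Since $V=(S^d/E')^*$, some $d$-dimensional $C\subset\mathrm{Fl}_\gamma$ has $\deg_C(J_{X'})\ne0$.

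Over $C$, the vector bundle $G(F)\times^I\mathfrak n_Q$ has the section $gI\mapsto\mathrm{Ad}(g)^{-1}\gamma\bmod\mathfrak q^+$. As $X'$ is $I$-stable, this bundle also contains the closed subvariety $G(F)\times^IX'$, whose class is $c(J_{X'})$. The pullback of this class along the section has nonzero degree, so the section meets the subvariety.

Hence $\gamma$ has a reduction type $(Q,O'')$ with $O''\subset\overline{O'}$. Proposition 11(2) gives $d_{O''}\leq d=d_{O'}$. Thus $O''=O'$ by (S1).

It follows that $\chi(\gamma)\in\chi(X'+\mathfrak q^+)$. Since $\gamma'$ is generic in $X'+\mathfrak q^+$, every polynomial over $k$ that vanishes at $\chi(\gamma')$ also vanishes at $\chi(\gamma)$. By symmetry, the two points satisfy the same equations over $k$. They therefore differ by an automorphism of $\mathbb C$ over $k$, and so have the same type. That is, $\mathrm{KL}^P_G(O)=\mathrm{KL}^Q_G(O')$. $\square$
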